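\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathsf D}
\newcommand{\LL}{\mathsf L}
\newcommand{\AS}{\mathsf A}
\newcommand{\EE}{\mathsf E}
\newcommand{\FF}{\mathcal F}
\newcommand{\mg}{\mathcal M_{g,1}}
\newcommand{\sg}{\Sigma_{g,1}}
\newcommand{\bg}{\mathcal B_g}
\newcommand{\bbg}{\bar{\mathcal B}_g}
\newcommand{\tor}{\mathcal T_g}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\half}{\tfrac12}

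\begin{document}
\title[Quotients of the Lagrangian filtration]{The quotients of the Lagrangian filtration and Heegaard splittings of homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homology spheres, mapping class group, Johnson homomorphism}

\begin{abstract}
Levine imbedded the $k$-th quotient of the Lagrangian filtration of the genus $g$ mapping class group in a lattice $\DD_k$, and showed that the index is a power of $2$ when $g>k$. We prove that the imbedding is an isomorphism for $k\le 2g-3$, and that the index is finite as soon as $g\ge 3\sqrt{k+1}+1$. As an application we prove Levine's conjecture that every homology $3$-sphere has Heegaard splittings whose gluing maps lie arbitrarily deep in the filtration. We also show that in genus two the index can be infinite.
\end{abstract}
\maketitle

\section{Introduction}

Jerome Levine introduced the Lagrangian filtration in \cite{L1}, as a variant of Johnson's filtration \cite{J} suited to Heegaard splittings. It depends on a handlebody $T$ of genus $g$, and records how far down the lower central series of $\pi_1(T)$ a mapping class of $\partial T$ sends the meridians. A homomorphism $J_k^L$ imbeds its $k$-th quotient in a free abelian group $\DD_k(H')$ built from the free Lie algebra on $H'=H_1(T)$.

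In \cite{L3} Levine proved that for $g>k$ the image of $J_k^L$ contains $2\DD_k(H')$, and is all of $\DD_k(H')$ if $k$ is also odd. He asked whether the factor $2$ can be removed. As far as we know his theorem has remained the best one for general $k$. Later work has dealt with homology cobordisms \cite{V}, with handlebody subgroups in degrees $2$ and $3$ \cite{F1,FR}, and with the rational Johnson image when the genus is large compared with the degree \cite{NW}.

Our main result removes the factor $2$ and enlarges the range of $k$. We show that $J_k^L$ is onto for $k\le 2g-3$, even on the mapping classes that extend over the complementary handlebody in $S^3$. The index of the image is a power of $2$ for $k\le 3g-3$, and it is finite for $k\le (g-1)^2/9-1$. So the genus needed for finite index drops from the order of $k$ to the order of $\sqrt k$. The classes that Levine's commutators miss are supplied by Dehn twists. The quadratic range needs a different method: we show that a nonzero cokernel would produce a nil algebra which violates Razmyslov's bound in the Nagata--Higman theorem.

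The application is to homology $3$-spheres. Levine conjectured that each of them can be obtained with a gluing map at any prescribed level of the Lagrangian filtration, and he supported this by a result on additive invariants of finite type. We prove the conjecture. In fact a homology sphere with a splitting of genus $g$ can be glued, in that same genus, by a map at level $2g-2$.

The last section shows that in genus $2$ the homomorphism $J_k^L$ vanishes for all odd $k$, so that some hypothesis on $g$ is needed. We have not been able to decide whether $J_k^L$ is onto, or even has finite cokernel, for all $k$ when $g\ge3$.

\section{The Johnson filtration}

We keep to the notation of \cite{L3}, and refer to \cite{J,M} for the facts recalled here. Let $\mg$ be the mapping class group, rel boundary, of the oriented surface $\sg$ of genus $g$ with one boundary component. The group $F=\pi_1(\sg)$ is free on meridians $x_1,\dots,x_g$ and longitudes $y_1,\dots,y_g$. The same symbols denote their classes in $H=H_1(\sg)$, where $x_i$ has intersection number $1$ with $y_i$. We write $F=F_1\supseteq F_2\supseteq\cdots$ for the lower central series, and identify $\bigoplus F_q/F_{q+1}$ with the free Lie algebra $\LL(H)$.

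The $k$-th term $\FF_k$ of the Johnson filtration is the kernel of the action of $\mg$ on $F/F_{k+1}$. Thus $\FF_1$ is the Torelli group $\tor$. The action on $F/F_{k+2}$ gives the Johnson homomorphism
$$J_k:\FF_k\to\Hom(H,\LL_{k+1}(H))\cong H\otimes\LL_{k+1}(H),$$
where $\phi$ corresponds to $\sum_i(x_i\otimes\phi(y_i)-y_i\otimes\phi(x_i))$. Its values lie in the kernel $\DD_k(H)$ of the bracket $H\otimes\LL_{k+1}(H)\to\LL_{k+2}(H)$. The sum $\DD(H)=\bigoplus_{k\ge1}\DD_k(H)$ is a Lie algebra, and the $J_k$ carry commutators to brackets. The subalgebra
$$\fg=\bigoplus_{k\ge1}\im J_k$$
is invariant under $\Sp(H)$, and $\im J_1=\DD_1(H)\cong\Lambda^3H$ by \cite{Jo}.

\subsection{Trees}

A planar binary tree with $k+2$ leaves labeled by elements of $H$ determines an element of $\DD_k(H)$: make each leaf in turn the root, tensor its label with the resulting Lie monomial, and add. We call this element a \emph{tree} of degree $k$. The bracket of two trees is the sum of all ways of welding a leaf of the first to a leaf of the second, each weighted by the intersection number of the two labels \cite{GL,L3}.

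For Lie monomials $u,v$ let $\la u,v\ra$ be the tree obtained by joining their roots, and extend bilinearly. The tensor algebra on $H$ is the enveloping algebra of $\LL(H)$. We write $a\cdot u$ for its adjoint action, and $a\mapsto\bar a$ for the anti-automorphism which is $-1$ on $H$. Then
\begin{equation}\label{eq.inv}
\la u,v\ra=\la v,u\ra,\qquad \la a\cdot u,v\ra=\la u,\bar a\cdot v\ra .
\end{equation}

Let $H'\subseteq H$ be spanned by $Y=\{y_1,\dots,y_g\}$. We call the elements of $Y$ \emph{letters}, and write $\LL$ and $\AS$ for the free Lie algebra and the tensor algebra on $H'$. For a letter $z$, the subalgebras generated by the other letters are $\LL^z$ and $\AS^z$. The derivation of $\LL$ which sends $z$ to $w$ and kills the other letters is written $(z\mapsto w)$.

Any $u\in\LL\subseteq\AS$ is uniquely of the form $\sum_i(\partial_iu)y_i$ with $\partial_iu\in\AS$. Since $\partial_i[u,v]=u\,\partial_iv-v\,\partial_iu$, the element $\partial_iu$ of a monomial $u$ is the sum of the operators that lead from its leaves labeled $y_i$ to its root. So \eqref{eq.inv} gives
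\begin{equation}\label{eq.half}
\half\la u,u\ra=\sum_i y_i\otimes\overline{\partial_iu}\cdot u ,
\end{equation}
which is an integral class. We will use the following result of Levine.

\begin{lemma}[{\cite[Section 2]{L2}}]\label{lem.gen}
For odd $k$ the group $\DD_k(H')$ is generated by trees labeled by letters. For $k=2l-2$ it is generated by these trees and the elements $\half\la u,u\ra$ with $u\in\LL_l$.
\end{lemma}

Note that $u\mapsto\half\la u,u\ra$ is additive modulo trees.

To a derivation $\delta$ of $\LL$ of positive degree we associate $\hat\delta=\sum_i\la x_i,\delta y_i\ra\in\DD(H)$. For such derivations $\delta,\epsilon$ and for $u,v\in\LL$, the welding rule gives
\begin{equation}\label{eq.br}
[\hat\delta,\la u,v\ra]=\la\delta u,v\ra+\la u,\delta v\ra,\qquad [\hat\delta,\hat\epsilon]=\widehat{[\delta,\epsilon]}.
\end{equation}

\section{The Lagrangian filtration}

Cap off $\sg$ with a disk, and let $T_g$ be the handlebody bounded by the closed surface in which the $x_i$ bound disks. Let $i:\sg\to T_g$ be the inclusion. The group $F'=\pi_1(T_g)$ is free on the $y_j$, and we identify $H_1(T_g)$ with $H'$. Let $L\subseteq H$ be the span of the $x_j$.

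\begin{definition}[\cite{L1,L3}]
For $k\ge1$, the subgroup $\FF^L_k\subseteq\mg$ consists of those $h$ which act as the identity on $L$ and satisfy $i_*h_*(x_j)\in F'_{k+1}$ for all $j$.
\end{definition}

Sending $x_j$ to the class of $i_*h_*(x_j)$ defines a homomorphism
$$J_k^L:\FF_k^L\to\Hom(L,\LL_{k+1})\cong H'\otimes\LL_{k+1}.$$
We need three facts about it from \cite{L1,L3}.
\begin{enumerate}
\item Its kernel is $\FF^L_{k+1}$ and its image lies in $\DD_k(H')$.
\item $\FF_k\subseteq\FF_k^L$, and on $\FF_k$ the map $J_k^L$ is $J_k$ followed by the projection $\DD_k(H)\to\DD_k(H')$ that kills the $x_j$.
\item $\bigcap_k\FF_k^L=\bg\cap\FF_1^L$, where $\bg$ is the group of mapping classes that extend over $T_g$.
\end{enumerate}

\subsection{Heegaard splittings}

Imbed $T_g$ in $S^3$ in the standard way, so that the $y_j$ bound disks in the complementary handlebody $\bar T_g$. Let $\bbg$ be the group of mapping classes that extend over $\bar T_g$. For $h\in\mg$ put $M_h=T_g\cup_h\bar T_g$. Every closed oriented $3$-manifold with a splitting of genus $g$ has this form, and
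\begin{equation}\label{eq.coset}
M_{bhb'}\cong M_h\qquad\text{for } b\in\bbg,\ b'\in\bg .
\end{equation}

We also recall a computation of Morita; see \cite[Section 4.2]{L3} for this formulation.

\begin{lemma}[\cite{Mo}]\label{lem.morita}
$J_1(\bbg\cap\tor)$ contains all $y_r\wedge y_s\wedge y_t$ and all $x_r\wedge y_s\wedge y_t$. In particular it contains $\hat\delta$ for every derivation $\delta$ of $\LL$ of degree $1$.
\end{lemma}

\section{Main results}

\begin{theorem}\label{th.main}
Let $k\ge1$.
\begin{enumerate}
\item If $k\le 2g-3$, then $J_k^L$ is onto. Moreover $J_k^L(\bbg\cap\tor\cap\FF_k^L)=\DD_k(H')$.
\item If $g\ge3$ and $k\le 3g-3$, then the index of $\im J_k^L$ in $\DD_k(H')$ is a power of $2$.
\item If $g\ge 3\sqrt{k+1}+1$, then $\im J_k^L$ has finite index in $\DD_k(H')$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) answers the question that follows Theorem 1 of \cite{L3}, and proves the conjecture that follows Theorem 2 there. Both were posed for $k<g$. The range in (3) is larger than that in (2) when $g\ge29$.
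\end{remark}

\begin{remark}
The proofs of (2) and (3) give statements about the Johnson homomorphism itself. In these ranges $\im J_k$ meets $\DD_k(H')\subseteq\DD_k(H)$ in a subgroup of $2$-power index and of finite index, respectively.
\end{remark}

If $g\le2$ the theorem concerns only $\DD_1(H')=\Lambda^3H'=0$. So we assume $g\ge3$ throughout this section.

\subsection{Proof of part (1)}

Put $\EE_k=J_k^L(\bbg\cap\tor\cap\FF_k^L)$. We use two lemmas, neither of which restricts the degree.

\begin{lemma}\label{lem.once}
A tree of degree $k$ labeled by letters, in which some letter occurs at most once, lies in $J_k(\bbg\cap\FF_k)$, and hence in $\EE_k$.
\end{lemma}

\begin{lemma}\label{lem.sym}
Let $l\ge2$, and let $w\in\LL_{l-1}$ be a monomial which omits some letter. Then $\half\la[w,y],[w,y]\ra\in\EE_{2l-2}$ for every letter $y$.
\end{lemma}

Suppose $k+2<2g$. Then every tree of degree $k$ has a letter occurring at most once, so all trees lie in $\EE_k$. If $k=2l-2$, then $l<g$, and $\LL_l$ is spanned by brackets $[w,y]$ as in Lemma \ref{lem.sym}. Part (1) now follows from Lemma \ref{lem.gen}.

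\begin{remark}
For the same reasons, $\EE_k$ contains $\DD_k(\Z y_1\oplus\cdots\oplus\Z y_{g-1})$ for all $k$. One extra handle therefore suffices to realize every class, in every degree.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem.once}]
This is Levine's argument with an unused letter \cite[Section 4.1]{L3}, with one more case added. We induct on $k$. The case $k=1$ is Lemma \ref{lem.morita}. Let $k\ge2$, and let $z$ occur at most once.

If $z$ does not occur, the tree has the form $\la[y,y'],w\ra$ with letters $y,y'\ne z$ and $w\in\LL^z_k$. By \eqref{eq.br} it equals $[\hat\delta,\la z,w\ra]$ with $\delta=(z\mapsto[y,y'])$.

If $z$ occurs once, the tree is a linear combination of elements $\la z,[y,w]\ra=\la[z,y],w\ra$ with a letter $y\ne z$ and $w\in\LL^z_k$. Such an element equals $[\hat\delta,\la z,w\ra]$ with $\delta=(z\mapsto[z,y])$.

In both cases $\hat\delta\in J_1(\bbg\cap\tor)$ by Lemma \ref{lem.morita}, and $\la z,w\ra\in J_{k-1}(\bbg\cap\FF_{k-1})$ by induction. The bracket is realized by a commutator in $\bbg\cap\FF_k$.
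\end{proof}

Lemma \ref{lem.sym} will come from a formula for Dehn twists. Kuno and Massuyeau \cite{KM} have a formula of the same shape for generalized twists along curves that lie deep in the lower central series of $F$. Here the curve is simple, and it is only required to lie deep in $F'$.

\begin{lemma}\label{lem.twist}
Let $\gamma\subseteq\sg$ be a simple closed curve which represents in $T_g$ an element of $F'_l$, $l\ge2$, with class $u\in\LL_l$. Then the Dehn twist $t_\gamma$ lies in $\FF^L_{2l-2}$, and $J^L_{2l-2}(t_\gamma)=\pm\half\la u,u\ra$.
\end{lemma}

\begin{proof}
The homology class of $\gamma$ lies in $L$, so $t_\gamma$ acts as the identity on $L$.

Choose disjoint meridian disks $D_1,\dots,D_g$ of $T_g$, dual to $y_1,\dots,y_g$ and transverse to $\gamma$. Their complement is a ball, and the successive crossings of $\gamma$ with the disks spell a word $c=y_{i_1}^{e_1}\cdots y_{i_s}^{e_s}\in F'_l$, with $e_j=\pm1$. Let $a_j$ be the product of the first $j-1$ factors if $e_j=1$, and of the first $j$ factors if $e_j=-1$. The Fox derivatives of $c$ are then
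$$\frac{\partial c}{\partial y_r}=\sum_{i_j=r}e_ja_j .$$

Represent $x_r$, up to conjugacy, by a copy of $\partial D_r$ pushed to the side from which $y_r$ enters $D_r$. This curve lies in the ball. It meets $\gamma$ once for each $j$ with $i_j=r$, and $\gamma$, based at that point, represents $a_j^{-1}ca_j$. The twist inserts a copy of $\gamma^{\varepsilon e_j}$ at that point, where the sign $\varepsilon$ is independent of $r$ and $j$. So $i_*(t_\gamma)_*(x_r)$ is conjugate to the product, in some order, of the elements $(a_j^{-1}ca_j)^{\varepsilon e_j}$ with $i_j=r$.

The group $F'_l/F'_{2l}$ is abelian, and is a $\Z F'$-module under conjugation. In this module the product is $\varepsilon\bigl(\sum_{i_j=r}e_ja_j^{-1}\bigr)\cdot c$. Let $I$ be the augmentation ideal of $\Z F'$, and identify $\bigoplus I^q/I^{q+1}$ with $\AS$. From $c-1=\sum_r(\partial c/\partial y_r)(y_r-1)$ we see that $\partial c/\partial y_r$ lies in $I^{l-1}$ and has leading term $\partial_ru$. Inversion of group elements induces $a\mapsto\bar a$ on $\AS$, and conjugation induces the adjoint action. Hence $i_*(t_\gamma)_*(x_r)$ lies in $F'_{2l-1}$, with class $\varepsilon\,\overline{\partial_ru}\cdot u$. Now compare with \eqref{eq.half}.
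\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.sym}]
Let $w$ omit $z=y_t$. The separating curve $\gamma_0$ around the $t$-th handle represents $[x_t,y_t]$ and bounds a disk in $\bar T_g$. We first find $b\in\bbg$ such that $b(\gamma_0)$ represents an element of $F'_l$ with class $\pm[w,z]$.

If $l\ge3$, Lemma \ref{lem.once} gives $b\in\bbg\cap\FF_{l-2}$ with $J_{l-2}(b)=\la z,w\ra$. Then $i_*b_*(x_t)$ lies in $F'_{l-1}$ with class $-w$, and $i_*b_*(y_t)\equiv z$ modulo $F'_2$, as required. If $l=2$, then $w=y_s$ with $s\ne t$, and we let $b$ be the twist along a band sum of $y_s$ and $y_t$. In homology $b$ fixes $y_t$ and sends $x_t$ to $x_t\pm(y_s+y_t)$, which again gives the required class.

The curve $\gamma=b(\gamma_0)$ is separating and bounds a disk in $\bar T_g$, so $t_\gamma\in\bbg\cap\tor$. By Lemma \ref{lem.twist},
$$\half\la[w,z],[w,z]\ra\in\EE_{2l-2}.$$
This settles the case $y=z$.

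Let $y\ne z$. A slide of one handle of $T_g$ over another is realized by an isotopy of $S^3$. So there is $\theta\in\bg\cap\bbg$ which acts on $H_1(T_g)$ by sending $z$ to $z+y$ and fixing the other letters. The curve $\theta(\gamma)$ is again separating and bounds a disk in $\bar T_g$, and its class is $\pm[w,z+y]$. Thus $\EE_{2l-2}$ also contains
$$\half\la[w,z+y],[w,z+y]\ra=\half\la[w,z],[w,z]\ra+\la[w,z],[w,y]\ra+\half\la[w,y],[w,y]\ra .$$
The middle term lies in $\EE_{2l-2}$ by Lemma \ref{lem.once}, and therefore so does the last.
\end{proof}

\subsection{Proof of part (2)}

If $k+2<3g$, every tree of degree $k$ has a letter occurring at most twice. The trees generate a subgroup containing $2\DD_k(H')$, so part (2) follows from Lemma \ref{lem.once} and the next lemma. Put $\fg'=\fg\otimes\Z[\half]$.

\begin{lemma}\label{lem.twice}
A tree labeled by letters, in which some letter occurs exactly twice, lies in $\fg'$.
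\end{lemma}

\begin{proof}
Let the letter be $z=y_t$. Following the path between its two occurrences, we can write the tree as $\la z,b\cdot z\ra$ with $b\in\AS^z$. Let $\Gamma_j$ be the set of $b\in\AS^z_j\otimes\Z[\half]$ with $\la z,b\cdot z\ra\in\fg'$. We show by induction on $j$ that $\Gamma_j$ contains every word of length $j$.

By Lemma \ref{lem.once}, it contains the words in which some letter other than $z$ occurs at most once. Since $g\ge3$, this covers all words of length $j\le3$. Let $j\ge4$.

The transvections $\tau_\pm:z\mapsto z\pm x_t$, which fix the other basis elements, lie in $\Sp(H)$. If $p\in\AS^z$ and $\bar p=p$, then \eqref{eq.inv} gives
\begin{equation}\label{eq.trans}
(\tau_+-\tau_-)\la z,p\cdot z\ra=4\la x_t,p\cdot z\ra .
\end{equation}
So $\la x_t,p\cdot z\ra\in\fg'$ for $p=yy'+y'y$, where $y,y'$ are any letters other than $z$. The same holds for $p=y$, since $\im J_1=\DD_1(H)$. By \eqref{eq.inv} and \eqref{eq.br},
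$$[\la x_t,p\cdot z\ra,\la z,b\cdot z\ra]=\la z,(\bar pb+bp)\cdot z\ra .$$

Take $p=y$, and $b$ of length $j-1$. By induction, $by-yb\in\Gamma_j$, so the class of a word modulo $\Gamma_j$ is unchanged by cyclic permutations. Now take $p=yy'+y'y$, and $b$ of length $j-2$. We get $pb+bp\in\Gamma_j$, hence $2pb\in\Gamma_j$, hence $pb\in\Gamma_j$. Thus a word changes sign modulo $\Gamma_j$ when two adjacent letters are exchanged. As $2$ is invertible, every word with a repeated letter lies in $\Gamma_j$. The remaining words are covered by Lemma \ref{lem.once}.
\end{proof}

\subsection{Proof of part (3)}

For the rest of this section we use rational coefficients, without changing notation. Let $\fd$ be the space of derivations $\delta$ of $\LL$ such that $\delta(Y)\subseteq\LL_{\ge2}$ and $\hat\delta\in\fg$. For $U\subseteq Y$, let $\fd(U)$ consist of the elements of $\fd$ which kill every letter outside $U$. The key step is the following lemma, an infinitesimal relative of the problem of lifting primitive elements from free nilpotent groups \cite{GG}.

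\begin{lemma}\label{lem.lift}
Let $U\subseteq Y$, let $t\in Y-U$, and let $2\le n\le|U|^2/9$. For every $w\in\LL_n$ there is $\delta\in\fd(U\cup\{t\})$, of degree $n-1$, with $\delta t=w$.
\end{lemma}

Part (3) follows at once. Any tree of degree $k$ has the form $\la y_r,w\ra$ with $w\in\LL_{k+1}$. If $9(k+1)\le(g-1)^2$, the lemma with $U=Y-\{y_r\}$ gives $\delta\in\fd$ with $\delta y_r=w$. The transvection $x_r\mapsto x_r+y_r$ sends $\hat\delta$ to $\hat\delta+\la y_r,w\ra$. So $\la y_r,w\ra\in\fg$, and the trees span $\DD_k(H')$.

The proof of the lemma uses only three properties of $\fd$.
\begin{itemize}
\item[(a)] $\fd$ is a graded Lie algebra containing all derivations of degree $1$. It is invariant under conjugation by $\operatorname{GL}(H')$, and hence under brackets with derivations of degree $0$.
\item[(b)] $\fd$ contains $(z\mapsto w)$ for every letter $z$ and every $w\in\LL^z_{\ge2}$.
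\item[(c)] $\fd$ contains $(z\mapsto p\cdot z)$ for every letter $z$ and every $p\in\AS^z$ without constant term such that $\bar p=p$.
\end{itemize}
The first sentence of (a) follows from \eqref{eq.br} and $\im J_1=\DD_1(H)$. For the second, $\fg$ is invariant under the rational symplectic group, because the integral one is Zariski dense in it. Each $\sigma\in\operatorname{GL}(H')$ extends to a symplectic map preserving $L$, and this map sends $\hat\delta$ to $\widehat{\sigma\delta\sigma^{-1}}$. For (b), apply $\tau_+-1$ to $\la z,w\ra$, which lies in $\fg$ by Lemma \ref{lem.once}. Property (c) follows from Lemma \ref{lem.twice} and \eqref{eq.trans}.

We also need Razmyslov's form of the Nagata--Higman theorem.

\begin{lemma}[\cite{R}]\label{lem.raz}
Let $R$ be an associative algebra, without unit, over a field of characteristic $0$. If $a^r=0$ for all $a\in R$, then every product of $r^2$ elements of $R$ is zero.
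\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.lift}]
We induct on $n$, for all $U$ and $t$ at once. The case $n=2$ follows from (a), so let $n\ge3$. Put
$$P=\{\delta t:\ \delta\in\fd(U\cup\{t\})\}\subseteq\LL_{\ge2}.$$
We must show that $P\supseteq\LL_n$. By induction $P\supseteq\LL_j$ for $2\le j<n$. By invariance under diagonal matrices, $P$ is graded by the degrees in the individual letters. Suppose that a derivation $\epsilon$ kills $Y-U$, and either lies in $\fd$ or has degree $0$. Then $\epsilon P\subseteq P$, because $\epsilon\delta t=[\epsilon,\delta]t$ and $[\epsilon,\delta]\in\fd(U\cup\{t\})$.

Assume that $P\not\supseteq\LL_n$. Among all multidegrees of total degree $n$ in which $P$ differs from $\LL$, and all letters $z\in U$, choose a pair for which the degree $m$ in $z$ is least. Then
\begin{equation}\label{eq.m}
m|U|\le n\le|U|^2/9,\qquad\text{so}\quad |U|\ge9m\quad\text{and}\quad n\ge9m^2 .
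\end{equation}
Let $P'$ be the sum of $P$ and all multihomogeneous components of $\LL_{\ge2}$, except those which have total degree $n$ and degree $m$ in $z$. Then $P'\not\supseteq\LL_n$, and:
\begin{itemize}
\item[(i)] $\epsilon(\LL_{\ge2})\subseteq P'$ for all $\epsilon\in\fd(U)$;
\item[(ii)] $P'$ is invariant under $(s\mapsto y)$ for all $s\in U-\{z\}$ and $y\in Y$.
\end{itemize}
For (i), the component of degree $n$ of $\epsilon u$ comes from components of $u$ of lower degree, and these lie in $P$. If $y\ne z$, the derivation in (ii) preserves $P$, the total degree and the degree in $z$. If $y=z$, it raises the degree in $z$ by one. Then (ii) holds because the part of $\LL_n$ of degree $m-1$ in $z$ lies in $P$, by the choice of $m$.

Let $K=\{u\in\LL:\ \AS\cdot u\subseteq P'\}$ be the largest ideal of $\LL$ contained in $P'$. It is multigraded. If a derivation $\epsilon$ preserves $P'$, then $K+\epsilon K$ is an ideal contained in $P'$, so $\epsilon$ preserves $K$. We will reach a contradiction by proving that $K\supseteq\LL_n$.

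\smallskip\noindent\emph{Step 1: $m\ge2$.}
The part of $\LL_n$ of degree $0$ in $z$ is spanned by the elements $[y,w]=(z\mapsto w)[y,z]$, with a letter $y\ne z$ and $w\in\LL^z_{n-1}$. The part of degree $1$ in $z$ is spanned by the elements $(ay)\cdot z=(z\mapsto[y,z])(a\cdot z)$, with a letter $y\ne z$ and $a\in\AS^z_{n-2}$. All these lie in $P'$ by (a), (b) and (i). So $m$ is neither $0$ nor $1$.

\smallskip\noindent\emph{Step 2: if $p\in\AS^z$ has no constant term and $\bar p=p$, then $p^m\cdot z\in K$.}
Let $B$ be a multilinear Lie monomial in $m$ variables, and let $a_1,\dots,a_m\in\AS^z$. Define a linear map $\lambda:\Q[X_1,\dots,X_m]\to\LL_{\ge2}/P'$ by
$$\lambda(X_1^{e_1}\cdots X_m^{e_m})=B(a_1p^{e_1}\cdot z,\ \dots,\ a_mp^{e_m}\cdot z).$$
For $j\ge1$ the derivation $(z\mapsto p^j\cdot z)$ lies in $\fd(U)$, by (c). So (i) says that $\lambda$ vanishes on every multiple of $X_1^j+\cdots+X_m^j$. By Newton's identities, the ideal generated by these power sums contains the elementary symmetric polynomials, and hence contains $X_1^m$. Therefore
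\begin{equation}\label{eq.B}
B(a_1p^m\cdot z,\ a_2\cdot z,\ \dots,\ a_m\cdot z)\in P'.
\end{equation}
Now let $a\in\AS$ be a word. If $z$ occurs exactly $m-1$ times in $a$, the Leibniz rule expresses $a\cdot(p^m\cdot z)$ as a linear combination of elements \eqref{eq.B}. Otherwise its degree in $z$ is not $m$, and it lies in $P'$ by definition. This proves Step 2.

\smallskip
Put $N=4m^2+2$, so that $N<n$ by \eqref{eq.m}. Let $\tilde\LL=\LL/\LL_{>N}$, let $\tilde K$ be the image of $K$ in it, and let $W$ be the $\AS$-module $\tilde\LL_{\ge2}/\tilde K$. Choose distinct letters $s_1,\dots,s_{2m}\in U-\{z\}$. If $p\in\AS$ involves only these letters, write $p(u)$ for the result of substituting $u_1,\dots,u_{2m}\in\LL$ for them.

\smallskip\noindent\emph{Step 3: if $p$ involves only $s_1,\dots,s_{2m}$, has no constant term and satisfies $\bar p=p$, then $p(u)^m$ annihilates $W$ for all $u_1,\dots,u_{2m}\in\LL$.}
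Put $S=\{z,s_1,\dots,s_{2m}\}$. By \eqref{eq.m} we have $|U-S|\ge7m-1$, and
$$(7m-1)^2-9N=13m^2-14m-17>0$$
since $m\ge2$. So the inductive hypothesis applies to $U-S$ and any $s\in S$, in all degrees $j$ with $2\le j\le N$. Adding the derivations it provides, we see that an element of $\fd(U)$ of degree $j-1$ can take arbitrary values in $\LL_j$ on the letters of $S$.

The exponentials of these derivations are automorphisms of $\tilde\LL$ which preserve $\tilde K$. Compose them, correcting the values on $S$ in degrees $2,3,\dots,N$ in turn. This gives an automorphism which preserves $\tilde K$ and adds to each $s\in S$ an arbitrarily prescribed element of $\tilde\LL_{\ge2}$. By (ii), $\tilde K$ is also preserved by every invertible linear substitution that fixes the letters other than $s_1,\dots,s_{2m}$.

Now let $u_0\in\LL_{\ge2}$. Suppose that the linear terms of $u_1,\dots,u_{2m}$, together with the letters other than $s_1,\dots,s_{2m}$, form a basis of $H'$. Combining the two kinds of automorphism, we obtain one that preserves $\tilde K$ and sends $z$ to $z+u_0$ and each $s_r$ to $u_r$. Applying it to Step 2 gives
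$$p(u)^m\cdot(z+u_0)\in\tilde K .$$
This is a polynomial condition on the classes of $u_1,\dots,u_{2m}$ in $\tilde\LL$, and it holds on a Zariski dense set. So it holds for all of them. Subtracting the case $u_0=0$ proves Step 3.

\smallskip\noindent\emph{Step 4: $a^{2m}$ annihilates $W$ for every $a\in\AS$ without constant term.}
We first drop the condition $\bar p=p$, by a device familiar from rings with involution. Let $q$ be any polynomial in $s_1,\dots,s_{2m}$ without constant term. For a scalar $\xi$, define $p_\xi$ by
$$1-p_\xi=(1-\xi q)(1-\xi\bar q).$$
Then $\bar p_\xi=p_\xi$. Substitute $u_1,\dots,u_{2m}$ and regard everything as an operator on $W$. By Step 3, $p_\xi^m=0$ for all $\xi$, hence identically in $\xi$. So, as power series in $\xi$,
$$\sum_{j\ge0}\xi^jq^j=(1-\xi q)^{-1}=(1-\xi\bar q)(1+p_\xi+\cdots+p_\xi^{m-1}).$$
The right side has degree at most $2m-1$ in $\xi$. Hence $q(u)^{2m}$ annihilates $W$.

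Take $q=\sum_r c_rs_r^{j_r}$ with all $j_r\ge1$, and extract the coefficient of $c_1\cdots c_{2m}$. We find that the sum over all permutations
$$\sum_{\sigma}a_{\sigma(1)}\cdots a_{\sigma(2m)}$$
annihilates $W$ when $a_r=u_r^{j_r}$. By the Poincar\'e--Birkhoff--Witt theorem and polarization, the positive powers of Lie elements span the augmentation ideal of $\AS$. The sum is multilinear, so it annihilates $W$ for all $a_1,\dots,a_{2m}$ in that ideal. Taking them all equal proves Step 4.

\smallskip
By Lemma \ref{lem.raz}, every word of length $4m^2$ annihilates $W$. Since $\LL_N=\AS_{4m^2}\cdot\LL_2$ and $K$ is graded, this gives $\LL_N\subseteq K$. As $K$ is an ideal and $N<n$, we conclude that $\LL_n\subseteq K\subseteq P'$, a contradiction.
\end{proof}

This finishes the proof of Theorem \ref{th.main}.

\section{Homology spheres}

For a filtration of the mapping class group, one can ask which homology spheres have a gluing map at a given level. The following is known.
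\begin{enumerate}
\item Every homology sphere is $M_h$ for some $h\in\FF_k$, in some genus, when $k=2$ (Morita \cite{Mo}), $k=3$ (Pitsch \cite{P}) and $k=4$ (Faes \cite{F2}).
\item Pitsch and Riba \cite{PR} showed that this fails for $k=5$.
\item Levine \cite[Theorem 3]{L3} showed that a nontrivial rational additive invariant of finite type takes a nonzero value on some $M_h$ with $h\in\FF_k^L$, whatever $k$ is.
\end{enumerate}
In contrast with (2), no level of the Lagrangian filtration excludes any homology sphere. This was conjectured in \cite{L3}, where it was also observed that it would follow from a statement like part (1) of Theorem \ref{th.main}.

\begin{theorem}\label{th.hs}
Let $M$ be an oriented homology $3$-sphere with a Heegaard splitting of genus $g\ge2$. Then $M\cong M_h$ for some $h\in\tor\cap\FF^L_{2g-2}$.

Consequently, for any $k$ and any $g\ge k/2+1$ not less than the Heegaard genus of $M$, we have $M\cong M_h$ for some $h\in\FF^L_k\subseteq\mg$.
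\end{theorem}

\begin{proof}
Write $M\cong M_h$ with $h\in\mg$. We first recall why $h$ can be taken in $\tor$. Since $H_1(M)=0$, the Lagrangian $h_*(L)$ is a complement to $H'$. The images of $\bg$ and $\bbg$ in $\Sp(H)$ are the full stabilizers of $L$ and of $H'$ \cite{B}, and the stabilizer of $H'$ acts transitively on its Lagrangian complements. Using \eqref{eq.coset}, we can therefore multiply $h$ on the left to arrange $h_*(L)=L$, and then on the right to arrange $h\in\tor\subseteq\FF_1^L$.

Suppose now that $h\in\tor\cap\FF_j^L$ with $j\le2g-3$. Part (1) of Theorem \ref{th.main} gives $b\in\bbg\cap\tor\cap\FF_j^L$ with $J_j^L(b)=J_j^L(h)$. Then $b^{-1}h\in\tor\cap\FF^L_{j+1}$, and $M_{b^{-1}h}\cong M$ by \eqref{eq.coset}. Repeating this for $j=1,\dots,2g-3$ proves the first assertion. The second follows by stabilizing the splitting.
\end{proof}

In particular, the conclusion of (3) holds for every invariant that is nonzero on some homology sphere. Neither additivity nor finite type is needed.

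\section{Genus two}

Theorem \ref{th.main} cannot hold without some condition on $g$ and $k$.

\begin{proposition}\label{prop.two}
If $g=2$ and $k$ is odd, then $J_k^L=0$. Its cokernel is infinite for $k=7$ and for all sufficiently large odd $k$.
\end{proposition}

\begin{proof}
The hyperelliptic involution is central in the mapping class group of the closed surface of genus $2$. It extends over $T_2$ and acts as $-1$ on $H$. Let $\iota\in\mathcal B_2$ be a lift of it to $\mathcal M_{2,1}$.

For $h\in\FF_k^L$ we have $\iota h\iota^{-1}=h\kappa$, where $\kappa$ becomes trivial on the closed surface. Then $\kappa\in\mathcal B_2\cap\mathcal T_2\subseteq\FF^L_{k+1}$, so $J_k^L(\iota h\iota^{-1})=J_k^L(h)$. On the other hand $\iota$ induces an automorphism of $F'$, and it acts by $-1$ on $L$ and by $(-1)^{k+1}$ on $\LL_{k+1}$. So $J_k^L(\iota h\iota^{-1})=(-1)^kJ_k^L(h)$. As $\DD_k(H')$ is torsion-free, $J_k^L(h)=0$ for odd $k$.

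The rank of $\DD_k(H')$ is $2\operatorname{rank}\LL_{k+1}-\operatorname{rank}\LL_{k+2}$. By Witt's formula this equals $2\cdot30-56=4$ for $k=7$, and it is asymptotic to $2^{k+2}/k^2$.
\end{proof}

This obstruction is special to genus $2$, and we know of none for $g\ge3$. It remains open whether $J_k^L$ is then onto for all $k$. Our proof of finite index stops at degrees of order $g^2$, because it needs $2m$ spare letters and the bound $4m^2$ from Lemma \ref{lem.raz}, while the multiplicity $m$ can be about $k/g$.

\end{document}
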